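# Chiral Order and a Quantized Collective Chern Number in a Dipole-Conserving Bose System at Finite Occupation and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yue, Lou, and Chen found a collective Chern band in the quadratic theory of a chiral dipole condensate. They left open whether it remains a distinct spectral peak at finite occupation $N$. We prove that it does. For all large $N$ and all temperatures up to order $N/\ln N$, the interacting system breaks time reversal spontaneously. Its exact density absorption has a separate third-band peak at every momentum, with a width bound independent of system size. The leading eigenvector of the integrated absorption has exactly the Bogoliubov Chern number. This persists at positive temperature, where dipole condensation is forbidden. The band is shown analytically to be isolated and topological for weak virtual hopping. At the original benchmark, these two properties of the quadratic theory are taken from the earlier numerics.

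*Introduction.—* When particle number and dipole moment are both conserved, a single particle cannot move on its own, but neutral dipoles can propagate and condense [2,3]. Yue, Lou, and Chen [1] recently constructed a time-reversal-symmetric boson model whose dipole condensate is chiral. Its third Bogoliubov band has Chern number $\mp1$, which density absorption can reconstruct. These results hold at zero temperature in the limit $N\to\infty$.

At finite $N$ the band can decay, and its one-loop self-energy is singular at saddle resonances. Reference [1] therefore left open whether a distinct peak survives at every momentum. It also noted that a frequency window containing continuum weight need not define an integer. The difficulty is general. Hawashin, Sirker, and Uhrig found no robust many-body Berry phase for a boson band inside a continuum [4], and interactions can destroy chiral magnon edge modes [5].

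The chiral order itself has been established only for the coherent-state energy. The large-spin method of Ref. [6] needs reflection positivity and does not reach zero temperature. The quantum Peierls argument of Ref. [7] perturbs a commuting model with a unitary symmetry.

Does the interacting system choose a chirality, and does its exact spectrum carry a quantized invariant? Is a condensate needed for this?

Here we answer the first two questions affirmatively and show that no condensate is needed. We obtain chiral order by measuring domain walls and removing them. Sum rules then transfer the band topology to the exact absorption. The proofs are in the Supplemental Material (SM).

*Model and conservation laws.—* We use the model of Ref. [1], with $\hbar=k_B=1$. Cells $\mathbf R\in\mathbb Z_L^2$ of a triangular lattice contain a central site $0$ and outer sites $\nu=1,2,3$ at displacements $\mathbf e_\nu/2$. In lattice coordinates,

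$$\mathbf e_\nu=(1,0),(-1,1),(0,-1),\qquad \mathbf p_\nu=(0,0),(0,1),(-1,1),\qquad \boldsymbol\delta=(1,0),(0,1),(1,-1).$$

Let $O_{\mathbf R\nu}=b^\dagger_{\mathbf R0}b_{\mathbf R\nu}$, and let $N_{\mathbf R}$ be the cell occupation. Pair hopping is $\mathcal T_{\mathbf R\nu}=(b^\dagger_{\mathbf R'0})^2b_{\mathbf R\nu}b_{\mathbf R'\nu}$ with $\mathbf R'=\mathbf R+\mathbf e_\nu$. Define

$$\begin{aligned}H_n={}&\sum_{\mathbf R}\Big[\frac u{2N}\sum_\alpha n_{\mathbf R\alpha}(n_{\mathbf R\alpha}-1)+\delta_0\big(n_{\mathbf R0}-\tfrac12N_{\mathbf R}\big)+\frac vN n_{\mathbf R0}\sum_\nu n_{\mathbf R\nu}\Big]\\&-\frac k{6N}\sum_{\mathbf R\boldsymbol\delta\nu}\big(O^\dagger_{\mathbf R\nu}O_{\mathbf R+\boldsymbol\delta,\nu}+\mathrm{H.c.}\big)-\frac1{N^2}\sum_{\mathbf R}\Big(j_A\prod_\nu O_{\mathbf R\nu}+j_B\prod_\nu O_{\mathbf R+\mathbf p_\nu,\nu}+\mathrm{H.c.}\Big).\end{aligned}$$

The couplings are $(u,k,j_A,j_B,v)=(4,-2.24,0.24,0.08,3.5)$ and $\delta_0=-457/375+8\sqrt7/625$. With $Q_{\mathbf R}=N_{\mathbf R}-N$ and $t^2=g\Lambda$, the microscopic Hamiltonian is

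$$H_{\rm mic}=H_n+H_C-\frac tN\sum_{\mathbf R\nu}(\mathcal T_{\mathbf R\nu}+\mathcal T^\dagger_{\mathbf R\nu}),\qquad H_C=\frac{N\Lambda}4\sum_{\mathbf R}(Q_{\mathbf R}^2+Q_{\mathbf R}^6).\tag1$$

Its large-$\Lambda$ projection onto $N_{\mathbf R}=N$ is

$$H=H_n-\frac g{N^3}\sum_{\mathbf R\nu}\big(\mathcal T^\dagger_{\mathbf R\nu}\mathcal T_{\mathbf R\nu}+\mathcal T_{\mathbf R\nu}\mathcal T^\dagger_{\mathbf R\nu}\big).\tag2$$

Every term is real and conserves particle number and dipole moment. We take $0\le g\le0.1$; the benchmark of Ref. [1] is $g=0.1$.

An equilibrium state is the Gibbs state for $T>0$ and any state on the ground space for $T=0$. The control parameter is

$$\varepsilon=\frac{1+T\ln N}{N}.$$

Constants $C,c>0$ are independent of $N$, $T$, $L$, and momentum.

*Spontaneous chiral order.—* The coherent-state energy is minimized by

$$z^{\chi,\theta}_{\mathbf R0}=\sqrt{x_*},\qquad z^{\chi,\theta}_{\mathbf R\nu}=\sqrt{y_*}\,e^{2\pi i\chi\mathbf Q\cdot\mathbf R+i\theta_\nu},\qquad \sum_\nu\theta_\nu=0,\tag3$$

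where $\mathbf Q=(2/3,1/3)$, $y_*=(1-x_*)/3$, and $\chi=\pm1$. Let $\sigma_{\mathbf R}=\chi$ if the four cells of the plaquette at $\mathbf R$ are close to a pattern of chirality $\chi$, and $\sigma_{\mathbf R}=0$ otherwise. Its quantization $\hat\sigma_{\mathbf R}$ conserves the dipole moment and is odd under time reversal (SM, Secs. 1 and 2). Put $\hat m=L^{-2}\sum_{\mathbf R}\hat\sigma_{\mathbf R}$.

**Theorem 1.** *There are $\varepsilon_0>0$ and an integer $\ell$ such that the following holds for $\varepsilon\le\varepsilon_0$ and all $L\in3\ell\mathbb Z$ with $L\ge L_0(N)$. Every equilibrium state of $H$ satisfies $\langle\hat m^2\rangle\ge1-C\varepsilon$. Every equilibrium state of $H_\chi=H-\chi L^{-1}\sum_{\mathbf R}\hat\sigma_{\mathbf R}$ satisfies $\chi\langle\hat m\rangle\ge1-C\varepsilon$.*

The selecting field $1/L$ vanishes in the thermodynamic limit, so time reversal is broken spontaneously. We call an equilibrium state of $H_\chi$ the *domain* $\chi$.

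*Topological collective excitations.—* Linearizing about Eq. (3) gives frequencies $\omega_1\le\omega_2\le\omega_3$. The property we need is

$$\omega_3(\mathbf q)-\omega_2(\mathbf q)\ge\Delta>0\quad\text{for all }\mathbf q.\tag4$$

For $g=0.1$, Ref. [1] finds numerically that $\Delta\simeq6.06\times10^{-3}$ and $C_3=-\chi$. For small $g$ no numerical input is required.

**Proposition.** *There is $g_0>0$ such that Eq. (4) holds, with $C_3=-\chi$, for $0\le g\le g_0$.*

The mechanism is an inversion of two modes in one valley, as in Haldane's model [8].

Let $d(\mathbf q)\in\mathbb C^3$ collect the outer-site density amplitudes of the normalized third mode. Under Eq. (4), $d$ never vanishes, and its line has Chern number $C_3$ (Ref. [1], Supplemental Sec. 4.2).

*Conserving density spectroscopy.—* The probes are $B_\nu=L^{-1}\sum_{\mathbf R}e^{2\pi i\mathbf q\cdot\mathbf R}n_{\mathbf R\nu}$. Let $|i\rangle$ be the exact eigenstates of $H_\chi$, with energies $E_i$ and equilibrium weights $p_i$. The absorbed power is governed by the positive matrix measure

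$$\mathcal A_{\mu\nu}(\mathbf q,d\omega)=\frac\omega N\sum_{ij}(p_i-p_j)\langle i|B_\mu^\dagger|j\rangle\langle j|B_\nu|i\rangle\,\delta(\omega-E_j+E_i)\,d\omega.\tag5$$

The nine drives of Ref. [1] determine the net peak-area matrix

$$S_\eta(\mathbf q)=\int_{|\omega-\omega_3(\mathbf q)|\le\eta}\omega^{-1}\mathcal A(\mathbf q,d\omega).$$

It includes all continuum weight in the window and need not have rank one.

**Theorem 2.** *Assume Eq. (4). Under the conditions of Theorem 1, with $\varepsilon_0$ decreased if necessary, the domain $\chi$ satisfies*

$$\int_{|\omega-\omega_3|\le\Delta/2}(\omega-\omega_3)^2\,\mathrm{tr}\,\mathcal A(\mathbf q,d\omega)\le C\varepsilon,\qquad \|S_\eta(\mathbf q)-dd^\dagger\|\le\frac{C\sqrt\varepsilon}{\eta}\tag6$$

*at every allowed momentum and for every $0<\eta\le\Delta/2$. Moreover, there is a constant $C_1$ with the following property. For any half-widths $\eta(\mathbf q)\in[C_1\sqrt\varepsilon,\Delta/2]$, the largest eigenvalue of $S_\eta(\mathbf q)$ is simple, and the lattice Chern number [9] of its eigenvector equals $C_3$.*

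Thus the peak has weight of order one and width $O(\sqrt\varepsilon)$, even on the resonance curves. The measured integer does not depend on the choice of windows.

Both theorems extend to the model in which particles move between cells.

**Theorem 3.** *Restrict Eq. (1) to $|Q_{\mathbf R}|\le\bar Q$, for any fixed $\bar Q\ge1$. Then Theorems 1 and 2 hold for $H_{\rm mic}$ and its physical densities whenever $\Lambda\ge\Lambda_0(N)$ and $L\ge L_0(N,\Lambda)$. All constants and thresholds may depend on $\bar Q$.*

*Discussion.—* At $T>0$, every infinite-volume equilibrium state preserves the dipole symmetries [10]. Theorems 1 and 2 nevertheless hold up to $T\sim\varepsilon_0N/\ln N$, far above the band frequencies. The topology therefore survives with long-range chirality and only local dipole coherence. Our invariant belongs to a response matrix, as do those studied for classical fluctuation spectra [11]. It requires no quasiparticle eigenstate and so is compatible with Ref. [4].

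The thresholds are not explicit, and we do not claim that they include the occupations $10^4$–$10^5$ sampled in Ref. [1]. The width bound is probably not sharp. We have not proved edge modes, or dipole condensation and strict gaplessness at $T=0$ and finite $N$.

# Supplemental Material

Sections 1 and 2 collect the semiclassical estimates. Sections 3 and 4 prove Theorems 1 and 2. Section 5 treats the band analytically, and Sec. 6 restores the cell charges.

## 1. Coherent states and local observables

For $z\in\mathbb{CP}^3$, let $|z\rangle=(N!)^{-1/2}(\sum_\alpha z_\alpha b_\alpha^\dagger)^N|0\rangle$. These states resolve the identity on a cell, whose dimension is $\mathsf d=\binom{N+3}3$, and so define a measurement. Write $\mathbb E$ for the average over the outcomes in all cells. With $\mathrm{Op}(f)=\int f(z)|z\rangle\langle z|\,dz$, we have $\langle\mathrm{Op}(f)\rangle=\mathbb Ef$.

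A *local polynomial* $F$ is a polynomial in $\hat s_{\mathbf R}^{\alpha\beta}=b^\dagger_{\mathbf R\alpha}b_{\mathbf R\beta}/N$ with bounded degree, range, and coefficients. Its symbol $f$ is obtained by substituting $\bar z_\alpha z_\beta$ and dropping coefficients of order $1/N$. We use three standard facts [12].

1. $\|F-\mathrm{Op}(f)\|\le C/N$ and $|\langle z|F|z\rangle-f(z)|\le C/N$.
2. $N[F,F']$ is a local polynomial with symbol $i\{f,f'\}$.
3. Measuring one cell, and leaving it in the observed coherent state, changes $\langle F\rangle$ on average by at most $C/N$.

The first follows from the coherent-state formulas for normally and antinormally ordered monomials, since reordering costs $O(1/N)$. The second follows from the commutation relations. The third is the first applied twice in one cell.

The operator $H/N$ is a sum of real local polynomials. Let $E(z)$ be its total symbol.

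## 2. Local form of the coherent-state energy

We adapt the global bound of Ref. [1] to obtain local terms with quadratic growth. Set $x=|z_0|^2$, $y_\nu=|z_\nu|^2$, $D_\nu=\bar z_0z_\nu$, and $j=j_A+j_B$. A pattern of the form (3) with central fraction $x$ and $y=(1-x)/3$ has energy per cell

$$e_g(x)=\tfrac u2(x^2+3y^2)+\delta_0(x-\tfrac12)+(v-\tfrac12|k|)x(1-x)-2j(xy)^{3/2}-6gx^2y^2.$$

Differentiation gives $e_g'(0.3)=-0.112g$, and $0.7<e_g''<0.8$ on $[0.3,0.32]$. Hence there is a stationary point with $0.14g\le x_*-0.3\le0.16g$, and $e_*=e_g(x_*)\le e_0(0.3)<1.232$. Put $D_*=\sqrt{x_*y_*}$ and $r=x_*/y_*$. Then $r^2<2$ and $3g/r^2<0.165$.

The energy $E$ is a sum of four kinds of terms. The first three belong to triangles, conversion processes, and links:

$$\frac{|k|}{12}|D_\nu+D_\nu'+D_\nu''|^2,\qquad 2j_{A,B}\Big[\frac16\sum_\nu\Big(\frac{|D_\nu|^4}{D_*}+D_*|D_\nu|^2\Big)-\mathrm{Re}\,D_1D_2D_3\Big],$$

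$$2g\Big[\frac{r^2}4(y_\nu^4+y_\nu'^4)+\frac{x'^4}{2r^2}-y_\nu y_\nu'x'^2\Big].$$

They are nonnegative by the arithmetic–geometric mean inequality and vanish on Eq. (3). The fourth is the on-site remainder

$$U=\tfrac u2\Big(x^2+\sum y_\nu^2\Big)+\delta_0(x-\tfrac12)+\Big(v-\frac{|k|}2-\frac{jD_*}3\Big)x(1-x)-\frac{jx^2}{3D_*}\sum y_\nu^2-gr^2\sum y_\nu^4-\frac{3gx^4}{r^2}.$$

Let $G(x)$ be its value at $y_\nu=y=(1-x)/3$. Since $\sum y_\nu^4-3y^4\le2\sum(y_\nu-y)^2$ and $2-j/(3D_*)-2gr^2>1$, we have $U\ge G+\sum(y_\nu-y)^2$.

The quartic $G$ is tangent to $e_g$ at $x_*$ and has a negative leading coefficient. Thus $(G-e_*)/(x-x_*)^2$ is a concave quadratic. It is positive on $[0,1]$ because $G(0)>1.25$ and $G(1)>1.24$. Therefore $U-e_*$ is nonnegative and grows quadratically away from its unique zero.

Assign to the plaquette $\mathbf R+\{0,1\}^2$ its two triangles, one $j_B$ term, and three links. Also assign to it a quarter of the $j_A$ term and of $U-e_*$ at each corner. This gives

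$$E-e_*L^2=\sum_{\mathbf R}h_{\mathbf R},\qquad c\,\mathrm{dist}_{\mathbf R}^2\le h_{\mathbf R}\le C\,\mathrm{dist}_{\mathbf R}^2,\tag{S1}$$

where $\mathrm{dist}_{\mathbf R}$ is the distance on the plaquette from the patterns (3).

To see this, note that the on-site terms fix the moduli and the triangles fix a winding $\chi_\nu=\pm1$ for each component. The $j_A$ terms force $\sum\chi_\nu\equiv0\pmod3$, so the windings agree, and they also fix $\sum\theta_\nu$. The linearized constraints leave only the two phase shifts. Compactness then gives Eq. (S1).

Fix a small $c_0>0$. If $h_{\mathbf R}<c_0$, let $\sigma_{\mathbf R}$ be the chirality of the nearest pattern. Otherwise put $\sigma_{\mathbf R}=0$ and call the plaquette a *defect*. Define $\hat\sigma_{\mathbf R}=\mathrm{Op}(\sigma_{\mathbf R})$. Two neighboring cells determine $\chi$ and $\theta$, so plaquettes sharing an edge cannot have opposite signs.

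Equilibrium states minimize $\mathcal F(\rho)=\mathrm{tr}\,\rho H-T\,\mathrm{Ent}(\rho)$, where $\mathrm{Ent}\le L^2\ln\mathsf d$ is the entropy. Comparison with a coherent trial state gives, with or without the field,

$$L^{-2}\sum_{\mathbf R}\mathbb Eh_{\mathbf R}\le C\varepsilon.\tag{S2}$$

## 3. Spontaneous chirality

Equation (S2) makes domain walls rare, but it does not exclude large ones. We now bound their size.

### 3.1 Blocks and signs

Tile the torus with $\ell\times\ell$ blocks, and put $M=L/\ell$ and $K=\ell^{4/5}$. The large constant $\ell$ is fixed in Sec. 3.2, and until then constants do not depend on it. Blocks are *adjacent* if they share an edge or a corner.

Let $\tilde B$ be the $3\ell\times3\ell$ square centered on a block $B$. Call $B$ *good* if $\sum_{\tilde B}h_{\mathbf R}<K$, and *bad* otherwise.

If $B$ is good, $\tilde B$ contains $n_d\le K/c_0$ defects, and these separate the two signs. A subset $X$ of a square grid obeys $\min(|X|,|X^c|)\le|\partial X|^2$. So all but $16n_d^2$ plaquettes of $\tilde B$ share one sign $\tau_B$. Since $K^2\ll\ell^2$, adjacent good blocks have the same sign. Set $\tau_B=+1$ on bad blocks.

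A connected set $\mathcal K$ of $n\ge1$ blocks is *admissible* if:

- all its outside neighbors are good;
- at least $n/3$ of its blocks are bad;
- either $n<M$, or it contains a full row and a full column.

**Lemma 1.** *For admissible $\mathcal K$ there are signs $f_B$ that equal $\tau_B$ on $\mathcal K$ and its neighbors, and that agree on adjacent blocks outside $\mathcal K$.*

*Proof.* We use a cycle argument of the type in Ref. [13]. Give a nearest-neighbor edge of the block lattice the value $\tau_B\tau_{B'}$ if it touches $\mathcal K$, and $1$ otherwise. On an elementary square meeting $\mathcal K$, every edge has value $\tau_B\tau_{B'}$, because the outside corners are good. Hence the product around every square is $1$.

The product is also $1$ along some row and some column, each contained in $\mathcal K$ or disjoint from it. The edge values are therefore $f_Bf_{B'}$ for some signs $f$. The product $f\tau$ is constant on the connected union of squares meeting $\mathcal K$, and we normalize it to $1$. Two adjacent outside blocks lie in a common square. They have equal $f$ whether or not that square meets $\mathcal K$. ∎

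### 3.2 Removing a cluster

Let $\mathsf r(\mathbf R)$ be the maximum-norm distance from a cell to $\mathcal K$. Let $\tilde z$ be $z$ conjugated on the blocks with $f=-1$. This leaves $h_{\mathbf R}$ unchanged on plaquettes that avoid $\mathcal K$.

**Lemma 2.** *For large $\ell$, there is a configuration $z'$, equal to $\tilde z$ where $\mathsf r\ge3\ell/2$, such that $E(z')\le E(z)-nK/54$.*

*Proof.* The shell $\ell<\mathsf r\le2\ell$ is covered by the squares $\tilde B$ of at most $8n$ good neighbors. It has at most $Cn\ell^2$ cells and energy at most $CnK$. By Lemma 1, at most $CnK^2$ of its plaquettes have $\sigma(\tilde z)\ne+1$.

Put $w=\lceil\ell^{3/10}\rceil$. Averaging over the integers $a\in[\ell+3,\,3\ell/2-w-3]$ yields a zone $Z=\{a-2\le\mathsf r\le a+w+2\}$ with

$$|Z|\le Cn\ell w,\qquad\sum_Zh_{\mathbf R}\le CnKw/\ell.$$

We may also require that at most $CnK^2/\ell$ plaquettes with $|\mathsf r-a-w|\le1$ have $\sigma(\tilde z)\neq+1$.

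Where $\sigma_{\mathbf R}(\tilde z)=+1$, let $\theta_{\mathbf R}\in(\mathbb R/2\pi\mathbb Z)^2$ be the two phases of the nearest pattern. Elsewhere put $\theta_{\mathbf R}=0$. For nearest neighbors in $Z$,

$$|\theta_{\mathbf R}-\theta_{\mathbf R'}|\le C\sqrt{h_{\mathbf R}+h_{\mathbf R'}}.\tag{S3}$$

If both signs are positive, this follows from Eq. (S1). If exactly one is positive, the other plaquette is a defect. If neither is, both phases vanish.

Lift both phases to $[\alpha,\alpha+2\pi)$, with $\alpha$ uniform in $[0,2\pi)$. Multiply the lift by $\max\{0,(\mathsf r-a)/w\}$ to obtain $\theta'_{\mathbf R}$. Define $z'_{\mathbf R}=z_{\mathbf R}^{+,\theta'_{\mathbf R}}$ for $\mathsf r<a+w$, and $z'_{\mathbf R}=\tilde z_{\mathbf R}$ elsewhere.

Let $\vartheta_{\mathbf R}$ be the sum of the phase distances (S3) around a plaquette. There are three cases for the modified plaquettes.

- A plaquette inside $\mathsf r\le a$ has zero energy.
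- Any other plaquette inside $\mathsf r<a+w$ has mean energy at most $C(w^{-2}+\vartheta_{\mathbf R})$. Indeed, the branch cut separates its phases with probability at most $C\vartheta_{\mathbf R}$.
- A plaquette straddling $\mathsf r=a+w$ has energy at most $C(w^{-2}+\vartheta_{\mathbf R}+h_{\mathbf R})$ if its sign is positive, and at most $C$ otherwise.

By Eq. (S3) and Cauchy–Schwarz, for some $\alpha$ their total energy is at most

$$Cn\big(\ell/w+w\sqrt K+Kw/\ell+K^2/\ell\big)\le Cn\ell^{7/10}.$$

These plaquettes include $\tilde B$ for every bad $B\in\mathcal K$, and each plaquette lies in nine such squares at most. Their original energy was therefore at least $nK/27$. Since $K=\ell^{4/5}$, the claim follows for large $\ell$. ∎

### 3.3 Adaptive measurement

Fix $\ell$, a block $B_0$, and an equilibrium state of $H$. Measure cells one at a time to decide whether $B_0$ is bad. If it is good, stop and set $n=0$. Otherwise explore its connected bad cluster $\mathcal C(B_0)$ and the neighboring blocks.

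If this cluster has fewer than $M$ blocks, call it $\mathcal K$. Otherwise add the row and column through $B_0$, and explore and add all bad clusters touching them. In both cases $\mathcal K$ is admissible.

The measured set $\mathcal S$ contains all cells with $\mathsf r\le2\ell$, and $|\mathcal S|\le C(n+1)$. Measurements on distinct cells commute, so the outcomes have the distribution $\mathbb E$.

Each step raises the conditional energy on average by at most $C$, by fact 3 of Sec. 1. It lowers the conditional entropy on average by at most $\ln\mathsf d$. The reason is that the Holevo information is bounded by the mutual information between the cell and the rest. Summing over the steps, the final conditional state $\rho_{\mathcal S}$ obeys

$$\mathbb E\mathcal F(\rho_{\mathcal S})\le\mathcal F_{\min}+CN\varepsilon\,(\mathbb En+1).\tag{S4}$$

Now fix an outcome with $n\ge1$, and extend it arbitrarily to a configuration $z$. Prepare the measured cells in the coherent states $z'$ of Lemma 2. Split the unmeasured cells according to $f=\pm1$, and let $\rho_\pm$ be the two reduced states. Replace their joint state by $\rho_+\otimes\overline{\rho_-}$.

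This is a valid density matrix, and by subadditivity the entropy has not decreased. A term of $H$ touching an unmeasured cell lies in $\mathsf r\ge3\ell/2$ and sees a single value of $f$. Because the term is real, both its expectation and its symbol are unchanged.

The remaining terms act only on coherent states. The energy therefore changes by $N[E(z')-E(z)]+O(|\mathcal S|)$. The new free energy cannot be below $\mathcal F_{\min}$, so

$$\mathcal F(\rho_{\mathcal S})\ge\mathcal F_{\min}+(NK/54-C)\,n.\tag{S5}$$

For small $\varepsilon$, Eqs. (S4) and (S5) imply

$$\mathbb E|\mathcal C(B_0)|\le\mathbb En\le C\varepsilon.\tag{S6}$$

### 3.4 Long-range order and domain selection

Suppose first that every bad cluster $\mathcal C$ has fewer than $M$ blocks. Each then lies in a square of side $|\mathcal C|$, outside which its signs $f^{\mathcal C}$ from Lemma 1 are constant. The product $\tau\prod_{\mathcal C}f^{\mathcal C}$ is constant across every edge. Hence $\tau$ equals one global sign except on at most

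$$\sum_{\mathcal C}|\mathcal C|^2=\sum_B|\mathcal C(B)|$$

blocks. The same bound is trivial if some $|\mathcal C|\ge M$.

In a good block, at most $16n_d^2\le C\sum_{\tilde B}h_{\mathbf R}$ plaquettes disagree with $\tau_B$. Equations (S2) and (S6) thus give $\mathbb E(1-|m|)\le C\varepsilon$, where $m=L^{-2}\sum\sigma_{\mathbf R}$. Quantization is multiplicative on disjoint supports, so $\langle\hat m^2\rangle\ge1-C\varepsilon-C/L^2$.

To select a domain, we use a variant of the trial-state argument of Ref. [14]. Apply the Kraus operators

$$\big[\cos(\pi\hat m/4)\pm\sin(\pi\hat m/4)\big]/\sqrt2,$$

and conjugate the whole state after the minus outcome. The energy rises by at most $\|[\hat m,[\hat m,H]]\|\le CN/L^2$. The entropy falls by at most $\ln2$. The resulting state has chirality $\langle\hat m\sin(\pi\hat m/2)\rangle\ge\langle\hat m^2\rangle$.

Use this state in the variational principle for $H_+=H-L\hat m$. Every equilibrium state of $H_+$ then satisfies $\langle\hat m\rangle\ge1-C\varepsilon-C(N+T)/L$. Conjugation gives the other domain, which proves Theorem 1. ∎

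## 4. Exact spectra and preservation of the Chern number

### 4.1 Sum rules

Let $\mathcal M_\chi$ be the family (3) at fixed $\chi$. On any fixed connected patch,

$$\mathrm{dist}^2(z,\mathcal M_\chi)\le C\sum_{\mathbf R}(h_{\mathbf R}+1-\chi\sigma_{\mathbf R}).$$

In the domain $\chi$, the spatially averaged expectation of the right side is $O(\varepsilon)$.

Consider the translates of a local polynomial that is invariant under the phase shifts $\theta$. Translations act on $\mathcal M_\chi$ as such shifts, so the symbol is constant there. Fact 1 of Sec. 1 gives two estimates.

**(a)** The averaged expectation equals this constant up to $O(\sqrt\varepsilon)$.

**(b)** It is $O(\varepsilon)$ if the symbol vanishes to second order on $\mathcal M_\chi$.

Write $\mathcal L=[H_\chi,\cdot\,]$. For real polynomials $p$ and $\tilde p$, Eq. (5) gives the moment sum rule [15]

$$\int p\,\tilde p\;\mathcal A_{\mu\nu}(\mathbf q,d\omega)=\frac1N\big\langle[(p(\mathcal L)B_\mu)^\dagger,\ \mathcal L\tilde p(\mathcal L)B_\nu]\big\rangle.\tag{S7}$$

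The field contributes $O(1/L)$ at fixed $N$, which we absorb for $L\ge L_0(N)$. By fact 2, the rest of the right side is a spatial average of invariant local polynomials. Their coefficients are bounded uniformly in $\mathbf q$. No decay of correlations is therefore needed.

In particular, $\mathrm{tr}\,\mathcal A$ has bounded total mass. By (a), each fixed moment equals its quadratic-theory value up to $O(\sqrt\varepsilon)$.

### 4.2 Concentration at every momentum

At momentum $\mathbf q$, the linearized $\mathcal L$ is a $6\times6$ matrix with characteristic polynomial

$$p_{\mathbf q}(\omega)=\prod_{n=1}^3[\omega-\omega_n(\mathbf q)][\omega+\omega_n(-\mathbf q)].$$

The matrix has finite range, so the coefficients of $p_{\mathbf q}$ are trigonometric polynomials in $\mathbf q$. Consequently

$$p_{\mathbf q}(\mathcal L)B_\nu=\frac NL\sum_{\mathbf R}e^{2\pi i\mathbf q\cdot\mathbf R}X_{\mathbf R\nu},$$

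with $X_{\mathbf R\nu}$ a local polynomial independent of $\mathbf q$.

By the Cayley–Hamilton theorem, the linear part of this expression vanishes for all $\mathbf q$. Hence the symbol of each $X_{\mathbf R\nu}$ has zero differential on $\mathcal M_\chi$. The same holds for $\mathcal LX_{\mathbf R\nu}$, since $\mathcal M_\chi$ consists of fixed points of the classical motion.

A Poisson bracket of two such symbols vanishes to second order. Estimate (b) and Eq. (S7) give

$$\int p_{\mathbf q}(\omega)^2\,\mathrm{tr}\,\mathcal A(\mathbf q,d\omega)\le C\varepsilon.\tag{S8}$$

For $|\omega-\omega_3|\le\Delta/2$ we have $|p_{\mathbf q}|\ge(\Delta/2)^5|\omega-\omega_3|$. This proves the first bound in Eq. (6).

For the second bound, define the polynomial

$$r_{\mathbf q}(\omega)=\frac{p_{\mathbf q}(\omega)}{\omega_3\,p_{\mathbf q}'(\omega_3)\,(\omega-\omega_3)}.$$

In the linearized theory, $\mathcal Lr_{\mathbf q}(\mathcal L)$ is the projector onto the third mode. Thus $\int r_{\mathbf q}\,\mathcal A=dd^\dagger+O(\sqrt\varepsilon)$. On the whole real line,

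$$\big|\omega^{-1}\mathbf 1_{|\omega-\omega_3|\le\eta}-r_{\mathbf q}(\omega)\big|\le C|p_{\mathbf q}(\omega)|/\eta.$$

Inside the window this holds because the left side vanishes at $\omega_3$. Outside, it follows from $|\omega-\omega_3|>\eta$. Positivity of $\mathcal A$, Cauchy–Schwarz, and Eq. (S8) complete Eq. (6).

### 4.3 Quantization

The norm $|d|$ is bounded below on the Brillouin zone. For large $C_1$, Eq. (6) therefore makes the top eigenvalue of $S_\eta$ simple. It also places the eigenvector within any prescribed small angle of $d$.

At each momentum, interpolate along the shortest path between these two lines. For large $L$, the four lines around a momentum plaquette stay close to one another throughout. Their overlaps never vanish, and the plaquette phase never reaches $\pm\pi$.

The lattice Chern number is then a continuous integer along the interpolation, so it is constant. On a fine mesh its value for $d$ is $C_3$ [9]. This proves Theorem 2. ∎

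## 5. The Chern band at $g=0$

Here $x_*=0.3$ and $D_*^2=0.07$. Write $D_{\mathbf R\nu}$ as its ordered value times $e^{a_{\mathbf R\nu}+i\varphi_{\mathbf R\nu}}$. Decompose the index $\nu$ into the singlet $(1,1,1)/\sqrt3$ and its orthogonal doublet.

To first order, $\delta y=\kappa a$ with $\kappa=\mathrm{diag}(-\tfrac7{20},\tfrac7{15},\tfrac7{15})$. Define

$$J_{A,B}=j_{A,B}D_*^3,\qquad\lambda_\nu=e^{-2\pi i\mathbf q\cdot\mathbf p_\nu},\qquad\xi(\mathbf q)=|k|D_*^2\Big[\tfrac12+\tfrac13\sum_{\boldsymbol\delta}\cos2\pi(\mathbf q+\chi\mathbf Q)\cdot\boldsymbol\delta\Big].$$

The even and odd parts $\xi_\pm$ of $\xi$ satisfy $|\xi_-|\le\xi_+\le0.1176$. The quadratic energy at momentum $\mathbf q$ is $a^\dagger Aa+\varphi^\dagger\Phi\varphi+i\xi_-(a^\dagger\varphi-\varphi^\dagger a)$, with

$$A=A_0-J_B\lambda\lambda^\dagger,\qquad A_0=\xi_++\mathrm{diag}(\alpha_s,\alpha_d,\alpha_d),\qquad\Phi=\xi_++\mathrm{diag}(3J_A,0,0)+J_B\lambda\lambda^\dagger.$$

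The constants are

$$\alpha_s=\tfrac32\kappa_s^2e_0''(0.3)+3J_B\simeq0.135,\qquad\alpha_d=2uy_*^2+2jD_*^3\simeq0.447.$$

By Eq. (S1), this form is positive definite for $\mathbf q\ne0$.

Insert modes $e^{2\pi i\mathbf q\cdot\mathbf R-i\omega t}$ into $\dot y=\partial_\varphi E$ and $\dot\varphi=-\partial_yE$. Eliminating $a$ gives

$$\mathsf M(\omega)\varphi=0,\qquad\mathsf M=\Phi-\Omega A^{-1}\Omega,\qquad\Omega=\tfrac12\omega\kappa-\xi_-.$$

For $\mathbf q\ne0$, $\mathsf M(0)$ is positive definite, while $\mathsf M(\omega)$ is negative definite at large $\omega$. Hence $\mathsf M(\omega_3)\le0$, and $\omega<\omega_3$ whenever $\mathsf M(\omega)$ has a positive direction.

Let $\lambda_s$ and $\lambda_d$ be the singlet and doublet parts of $\lambda$. The first vanishes only at $\pm\mathbf Q$, and the second only at $\mathbf q=0$. At $\mathbf q=0$, the singlet is the only mode with positive frequency.

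For $\mathbf q\ne0$, the doublet vector orthogonal to $\lambda_d$ decouples. Its frequency $\omega^\circ$ solves $\Omega_d^2=\xi_+(\xi_++\alpha_d)$. Let the index $d$ now denote the direction $\lambda_d/|\lambda_d|$. The rank-one inversion formula gives

$$\mathsf M_{dd}(\omega^\circ)=J_B|\lambda_d|^2\Big[1-\frac{\xi_+/(\xi_++\alpha_d)}{1-J_B\lambda^\dagger A_0^{-1}\lambda}\Big]>0,$$

because the numerator is below $0.21$ and the denominator is above $0.96$. Thus $\omega_3>\omega^\circ$, and the top mode lies in the $(s,d)$ plane.

The diagonal entries of $\mathsf M$ are positive at $\omega=0$ and nonpositive at $\omega_3$. So both $|\Omega_s|$ and $|\Omega_d|$ have increased between these frequencies. Since $\kappa_s<0<\kappa_d$, it follows that $\Omega_s<0<\Omega_d$ at $\omega_3$. With the determinant taken in the $(s,d)$ plane,

$$\mathsf M_{sd}(\omega_3)=J_B\lambda_s|\lambda_d|\Big(1-\frac{\Omega_s\Omega_d}{\det A}\Big)\tag{S9}$$

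is then a positive multiple of $\lambda_s$. Away from the valleys $\pm\mathbf Q$, the kernel is therefore one-dimensional and has $\varphi_s\ne0$.

In the valleys the two modes decouple, with $\Omega_s^2=A_{ss}\Phi_{ss}$ and $\Omega_d^2=A_{dd}\Phi_{dd}$:

| $\mathbf q$ | $\xi_-$ | singlet frequency | doublet frequency |
|---|---|---|---|
| $\chi\mathbf Q$ | $-0.1176$ | $\simeq1.7$ | $\simeq0.6$ |
| $-\chi\mathbf Q$ | $+0.1176$ | $\simeq0.4$ | $\simeq1.6$ |

The top frequency is thus simple everywhere, and compactness gives Eq. (4).

The component $\varphi_s$ of the top mode vanishes only at $-\chi\mathbf Q$. Near that point, Eq. (S9) makes $\varphi_s/\varphi_d$ a positive multiple of

$$\lambda_s\propto1+e^{-2\pi iq_2}+e^{2\pi i(q_1-q_2)},$$

which has winding number $\chi$. This winding relates the gauge $\varphi_s>0$ to a gauge that is smooth at the valley. With the Berry convention of Ref. [1], Stokes' theorem gives $C_3=-\chi$. The gap and the integer persist for small $g$ by continuity. ∎

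## 6. Finite charge gap

We measure $Q_{\mathbf R}$ together with $z_{\mathbf R}$. Section 1 holds in each sector $|Q_{\mathbf R}|\le\bar Q$, and Eq. (2) extends to these sectors by the same formula. A cell is *charged* if $Q_{\mathbf R}\neq0$.

In this section, $O(\cdot)$ bounds the norms of individual terms. Its constant may depend on $N$ and $\bar Q$, but not on $\Lambda$ or $L$. All ranges are bounded independently of $N$ and $\Lambda$.

### 6.1 Local normal form

We use a finite-depth version of the local Schrieffer–Wolff method [16]. Nonzero level differences of $H_C$ are at least $N\Lambda/2$. Any local term $X$ can therefore be written as

$$X=X_0+[H_C,Y],\qquad[X_0,H_C]=0,\qquad\|X_0\|\le\|X\|,\qquad Y=O(\|X\|/\Lambda),\tag{S10}$$

with $X_0$ and $Y$ on the same support.

Suppose a Hamiltonian consists of $H_C$, terms $O(\Lambda^{1/2})$ commuting with $H_C$, and a remainder $O(\varrho)$ with $\varrho\le\Lambda^{1/2}$. Apply Eq. (S10) to the remainder, and conjugate by the real gates $e^Y$, arranged in finitely many layers. This cancels the terms $[H_C,Y]$. The terms $X_0$ join the commuting part, and the new remainder is $O(\varrho\Lambda^{-1/2})$.

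On neutral cells, the second-order contribution of a single link is the last term of Eq. (2). Products from two different links cannot restore neutrality. A fixed number of steps thus gives a real circuit $\mathcal U$ with

$$\mathcal UH_{\rm mic}\mathcal U^\dagger=H_C+H+V+W,\qquad W=O(\Lambda^{-20}).$$

Each term of $V$ commutes with $H_C$. It is $O(\Lambda^{-1/2})$ when its support is neutral, and $O(\Lambda^{1/2})$ otherwise. The circuit changes local observables by $O(\Lambda^{-1/2})$. We work in this frame and take $\ell$ larger than twice the range.

### 6.2 Charged cells and chirality

In any state $\rho$, let $P_{\mathbf R}$ be the probability that cell $\mathbf R$ is charged. Choose weights $w_{\mathbf R}\in(0,1]$ with bounded ratios on neighboring cells. With probability $w_{\mathbf R}$, test the cell and reset it to a neutral state if it is charged.

A test lowers $\langle H_C\rangle$ by at least $N\Lambda P_{\mathbf R}/2$. It lowers the entropy by at most $h_2(P_{\mathbf R})+O(P_{\mathbf R})$, where $h_2$ is the binary entropy. An affected term of $H+V$ changes by $O(\Lambda^{1/2})$ times the probability of a charge in its support. For large $\Lambda$, therefore,

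$$\mathcal F(\rho)-\mathcal F_{\min}\ge\sum_{\mathbf R}w_{\mathbf R}\Big[\frac{N\Lambda}4P_{\mathbf R}-Th_2(P_{\mathbf R})-O(\Lambda^{-20})\Big].\tag{S11}$$

Take $w_{\mathbf R}=1$ in equilibrium and use $h_2(P)\le P\ln(e/P)$. The mean density of charged cells is then $O(\Lambda^{-20})$. This also holds with the field, for large $L$. Equation (S2) still holds because $H_C+V+W\ge-O(\Lambda^{-1/2})L^2$.

Repeat Sec. 3.3, keeping the measured charges when preparing $z'$. Put $w_{\mathbf R}=2^{-\mathrm{dist}(\mathbf R,\mathcal S)}$ and $\mathcal P=\sum w_{\mathbf R}P_{\mathbf R}(\rho_{\mathcal S})$. Each $P_{\mathbf R}$ is a martingale during the exploration. So $V+W$ adds at most $C|\mathcal S|+O(\Lambda^{1/2})\mathcal P$ to the errors in Eqs. (S4) and (S5), in expectation.

Equation (S11) gives

$$\tfrac14N\Lambda\,\mathcal P\le\mathcal F(\rho_{\mathcal S})-\mathcal F_{\min}+CN\varepsilon|\mathcal S|.$$

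For large $\Lambda$, this absorbs the added error. Equation (S6) and Theorem 1 follow as before.

### 6.3 Physical density spectra

The moments in Sec. 4 contain at most thirteen commutators with the Hamiltonian. Terms containing $W$ are $O(\Lambda^{-8})$. In the others $H_C$ drops out, since it commutes with the densities, with $H$, and with $V$.

Terms containing $V$ are $O(\Lambda^{-1/2})$ on neutral supports. Elsewhere they are $O(\Lambda^{13/2})$, which occurs with mean probability $O(\Lambda^{-20})$. Equation (6) therefore holds for the densities $n_{\mathbf R\nu}$ of the transformed frame.

The physical density in this frame is $n_{\mathbf R\nu}+X_{\mathbf R}$, with $X=O(\Lambda^{-1/2})$. For a Fourier sum $Y$ of local terms, let $\|Y\|_J^2$ be its absorption measure (5) on $J=[\omega_3-\Delta/2,\omega_3+\Delta/2]$. Since $J$ is bounded, $\|\mathcal LY\|_J\le C\|Y\|_J$.

If the terms of $Y$ are $O(\varrho)$, the total-mass sum rule gives $\|Y\|_J^2=O(\Lambda\varrho^2)$. If they also commute with $H_C$, it gives $O(\Lambda^{1/2}\varrho^2)$. By Eq. (S10),

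$$X=X_0+\mathcal LY-\big(\mathcal LY-[H_C,Y]\big),\qquad Y=O(\Lambda^{-3/2}).$$

The three terms have squared seminorms $O(\Lambda^{-1/2})$, $O(\Lambda^{-2})$, and $O(\Lambda^{-1})$. By Cauchy–Schwarz, using the physical densities changes the quantities in Eq. (6) by $O(\Lambda^{-1/4})$. This is below $1/N$ for $\Lambda\ge\Lambda_0(N)$. Section 4.3 then applies unchanged, which proves Theorem 3. ∎
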